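\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\textit{\textbf{Proof of #1.}}}

\title{Optimal Littlewood-Offord inequalities in groups for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a product of independent random elements of an arbitrary group is no more concentrated than a corresponding symmetric unimodal walk on a cyclic group. The case of two-point distributions settles a conjecture of Ju\v skevi\v cius and \v Semetulskis and gives the optimal Littlewood-Offord bound in every group. For steps with arbitrary prescribed bounds on their atoms we obtain an asymptotically optimal inequality, which extends a recent theorem of Kurauskas from the integers to non-abelian groups. The main tool is a version of Pollard's theorem for all groups.
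\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent discrete random variables in a group $G$ and put $S_n=X_1\cdots X_n$. We are interested in the quantities
$$\rho_k(S_n)=\sup_{|A|\leq k}\PP(S_n\in A).$$
In the classical problem $G=\R$ and $X_i$ is uniform on $\{-g_i,g_i\}$ with $g_i\neq0$. Littlewood and Offord \cite{LO} showed that $\rho_1(S_n)=O(n^{-1/2}\log n)$. Erd\H{o}s \cite{Erdos} found the optimal bound $\binom{n}{\lfloor n/2\rfloor}2^{-n}$, and Kleitman \cite{Kleitman} extended it to normed spaces.

Now let $X_i$ be uniform on $\{g_i^{-1},g_i\}$, where the order $|g_i|$ is at least $m$. For complex matrix groups Tiep and Vu \cite{TV} proved that $\rho_1(S_n)\leq141\max\{1/m,1/\sqrt n\}$. Ju\v skevi\v cius and \v Semetulskis \cite{JS} then showed that in any group $\rho_k(S_n)$ is at most the corresponding quantity for the simple random walk on $\Z_{2\lceil m/2\rceil}$. This is optimal if $G$ has an element of order $2\lceil m/2\rceil$. For groups without elements of even order they gave the optimal bound under the sole condition $\rho_1(X_i)\leq\frac12$, and they stated a conjecture for the remaining groups.

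These inequalities gain nothing when the atoms of the steps are much smaller than $\frac12$, and do not apply when they are larger. More is known in $\Z$ and, for a prime $p$, in $\Z_p$, where rearrangement inequalities are available: see Hardy, Littlewood and P\'olya \cite[Chapter X]{HLP}, Lev \cite{Lev}, and Madiman, Wang and Woo \cite{MWW}. For integer variables satisfying arbitrary conditions $\rho_1(X_i)\leq\alpha_i$, an asymptotically optimal bound was recently obtained by Kurauskas \cite{Kur}. In this paper we prove results of both kinds without assuming commutativity.

Throughout, $2\leq r\leq\infty$ and $\Z_\infty=\Z$. A set $B\subset G$ is \emph{$r$-separated} if $g^{-1}h$ has order at least $r$ for all distinct $g,h\in B$. Subsets, translates and the inverse of such a set are again $r$-separated. For a non-negative summable function $f$ let $\rho_k(f)$ be the sum of its $k$ largest values, and write $f\prec\varphi$ if $\rho_k(f)\leq\rho_k(\varphi)$ for all $k$. For random variables this notation refers to their mass functions.

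An \emph{arc} with midpoint $x\in\frac12\Z$ is the image in $\Z_r$ of a finite set of at most $r$ consecutive integers with mean $x$. For finite $r$ we regard $\Z_r$ itself as an arc with every midpoint. A function on $\Z_r$ is \emph{symmetric unimodal} with centre $x$ if it is a non-negative combination of indicators of arcs with midpoint $x$.

\begin{theorem}\label{main}
Let $X_1,\ldots,X_n$ be independent random variables in any group, each with an $r$-separated support. Let $Y_1,\ldots,Y_n$ be independent symmetric unimodal random variables in $\Z_r$ such that $X_i\prec Y_i$. Then
$$X_1\cdots X_n\prec Y_1+\cdots+Y_n.$$
\end{theorem}

If $g\in G$ has order $r$, then $X_i=g^{Y_i}$ gives equality for every $k$. Taking uniform $Y_i$ we obtain the following.

\begin{corollary}\label{uniform}
Suppose that the supports of the $X_i$ are $r$-separated and that $\rho_1(X_i)\leq1/d_i$ for some positive integers $d_i\leq r$. Then for all $k$
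$$\rho_k(S_n)\leq\rho_k(U_1+\cdots+U_n),$$
where the $U_i$ are independent and uniform on $\{0,\ldots,d_i-1\}\subset\Z_r$.
\end{corollary}

For instance, in a torsion-free group, steps with atoms at most $1/d$, $d\geq2$, satisfy $\rho_1(S_n)\leq(1+o(1))\sqrt{6/(\pi(d^2-1)n)}$. Theorems 1 and 2 of \cite{JS} correspond to $d_i=2$, with $r=\lceil m/2\rceil$ and $r=m$ respectively. The same choice of $d_i$ solves the two-point problem in every group.

\begin{corollary}\label{twopoint}
Let $m\geq3$ and let $X_i$ be uniform on $\{g_i^{-1},g_i\}\subset G$, where $|g_i|\geq m$. Put $r=\min\{|g^2|:g\in G,\ |g|\geq m\}$. Then for all $k$
$$\rho_k(S_n)\leq\rho_k(\tau_1+\cdots+\tau_n),$$
where the $\tau_i$ are independent and uniform on $\{0,1\}\subset\Z_r$. For a suitable choice of $g_i\in G$ equality holds for all $n$ and $k$.
\end{corollary}

\textbf{Remark 1.} Let $m$ be odd and let $m_1$ be the least even order exceeding $m$ in $G$. The conjecture in \cite{JS}, for uniform two-point steps, asserts that $\rho_k(S_n)$ is bounded by the corresponding quantity for the simple random walk on $\Z_{m_1}$ if $m_1<2m$, and for the $\{0,1\}$-walk on $\Z_m$ otherwise. The map $j\mapsto2j-n$ takes the $\{0,1\}$-walk on $\Z_{m_1/2}$ to the simple random walk on $\Z_{m_1}$. Since $|g_i^2|\geq\min\{m,m_1/2\}$, the conjecture follows from Corollary~\ref{uniform}. This special case can also be reached by adapting the induction in \cite{JS}. It is the steps with more than two values that require a new argument.

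\medskip
We turn to arbitrary bounds on the atoms. For $0<\alpha\leq1$ and $d=\lfloor1/\alpha\rfloor$, let $\nu_\alpha$ give mass $\alpha$ to each of $0,\ldots,d-1$ and mass $1-d\alpha$ to $d$. Let $v(\alpha)$ be its variance as a distribution on $\Z$. The next two theorems assume that
\begin{equation}\label{setting}
|g|\geq r\ \text{ for all } g\in G\setminus\{1\},\qquad \rho_1(X_i)\leq\alpha_i,\qquad 1/r\leq\alpha_i\leq1.
\end{equation}
In both of them the $Y_i$ are independent with distributions $\nu_{\alpha_i}$, and their sums are taken in $\Z_r$.

\begin{theorem}\label{even}
Assume \eqref{setting} with $\alpha_1=\cdots=\alpha_n$ and $n$ even. Then
$$\rho_1(S_n)\leq\PP(Y_1-Y_2+\cdots+Y_{n-1}-Y_n=0).$$
\end{theorem}

\begin{theorem}\label{asym}
For every $\eps>0$ there is a number $V_0$, depending only on $\eps$, with the following property. If \eqref{setting} holds and $\sum_i v(\alpha_i)\geq V_0$, then for all $k$
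$$\rho_k(S_n)\leq(1+\eps)\,\rho_k(Y_1+\cdots+Y_n).$$
\end{theorem}

If $r$ is the least order of a non-identity element, then $G$ contains $\Z_r$. So Theorem~\ref{even} is then optimal, and Theorem~\ref{asym} is optimal up to the factor $1+\eps$. In Euclidean spaces Theorem~\ref{even} is due to Ju\v skevi\v cius and Kurauskas \cite{JK}, whose use of H\"older's inequality we follow. The theorem of Kurauskas \cite{Kur} is the case $k=1$ of Theorem~\ref{asym} for $\Z$ or a Hilbert space, with suitable signs in front of the $Y_i$. His proof relies on inverse Littlewood-Offord theory. Ours is a comparison with the heat equation, in the spirit of Talenti's symmetrization method \cite{Talenti}.

All of the above rests on the following combinatorial statement.

\begin{theorem}\label{pollard}
Let $A$ and $B$ be finite subsets of any group, with $B$ being $r$-separated. Then for every integer $1\leq t\leq\min\{|A|,|B|\}$
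$$\sum_{g}\min\bigl\{t,\ \#\{(x,y)\in A\times B:xy=g\}\bigr\}\geq t\min\{r,\ |A|+|B|-t\}.$$
\end{theorem}

For $\Z_p$ this is Pollard's theorem \cite{Pollard}; see \cite{HS,GW} for extensions to abelian groups. In non-abelian groups inequalities of this type are known for $t=1$ \cite{Kemperman,DeVos} and $t=2$ \cite{DI}. For general $t$ we know of no earlier proof, even in torsion-free groups. We combine Kemperman's transform \cite{Kemperman} with the intersection and union argument of Hamidoune's isoperimetric method \cite{Ham}; see also \cite{Tao} for connected groups. The point is to find a translate to which one of these two operations applies. The passage from Pollard's theorem to a rearrangement inequality is modelled on Lev \cite{Lev}.

\section{An open problem}

We have not been able to remove the factor $1+\eps$ from Theorem~\ref{asym} in general. An exact statement must allow reflections of the $Y_i$, as the case $n=2$ already shows.

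\medskip
\textbf{Problem.} Assume \eqref{setting} and fix $k$. Is there always a choice of signs for which $\rho_k(S_n)\leq\rho_k(\pm Y_1\pm\cdots\pm Y_n)$?

\medskip
Corollary~\ref{uniform} gives a positive answer when all $1/\alpha_i$ are integers, and Theorem~\ref{even} does so when $k=1$, $n$ is even and the $\alpha_i$ are equal. For $G=\Z$ and $k=1$ this is a conjecture of Ju\v skevi\v cius (see \cite{Kur}), which to our knowledge is still open.

\section{Proofs}

We write $f*h(g)=\sum_xf(x)h(x^{-1}g)$, $\check f(g)=f(g^{-1})$, $\langle f,h\rangle=\sum_g f(g)h(g)$ and $z_+=\max\{z,0\}$. Given integers $0\leq a,b,c\leq r$, call an integer $t$ \emph{admissible} if $(a+b-r)_+\leq t\leq\min\{a,b\}$, and define
$$L_t(a,c)=tc+(a-t)(b-t),\qquad E_r(a,b,c)=\min_{t\text{ admissible}}L_t(a,c).$$
Clearly $E_r$ is non-increasing in $r$. As a function of $t$, $L_t$ is a convex quadratic with vertex at $(a+b-c)/2$.

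Let $I,J\subset\Z_r$ be arcs of sizes $a,b$ with midpoints $x,y$, and let $t_0=(a+b-r)_+$. Counting the points of $I\cap(z-J)$ gives
\begin{equation}\label{arcs}
1_I*1_J=t_0+\sum_{j=t_0+1}^{\min\{a,b\}}1_{K_j},
\end{equation}
where $K_j$ is the arc of size $a+b+1-2j$ with midpoint $x+y$. In particular, convolution preserves symmetric unimodality and adds the centres. An arc $K$ of size $c$ whose midpoint is within $\frac12$ of $x+y$ contains, or is contained in, each $K_j$. Hence
\begin{equation}\label{count}
\langle1_I*1_J,1_K\rangle=\rho_c(1_I*1_J)=t_0c+\sum_j\min\{c,|K_j|\}=E_r(a,b,c).
\end{equation}
It follows that $E_r(a,b,c)=E_r(c,b,a)$ and that $E_r$ is non-decreasing in $a,b,c$.

For finite sets $A,B,C\subset G$, whose sizes will be denoted by $a,b,c$, put
$$e(A,C)=e_B(A,C)=\#\{(x,y)\in A\times B:xy\in C\}.$$
Note that $e(gA,gC)=e(A,C)$ and $e_B(A,C)=e_{B^{-1}}(C,A)$.

\begin{lemma}\label{structure}
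Let $G$ be a group of order $N\leq\infty$ and let $B\subset G$ be a finite $r$-separated set with $2\leq b\leq r$. Then either $e(A,C)\leq E_N(a,b,c)$ for all finite $A,C\subset G$, or some coset of a proper subgroup contains more than $3b/4$ elements of $B$.
\end{lemma}

A right coset is a left coset of a conjugate subgroup, so the side is immaterial.

\pf{Lemma~\ref{structure}}
In this proof admissibility refers to $N$. We have $e(A,C)\leq b\min\{a,c\}$ and $L_t=(b-t)a+tc-t(b-t)$. So the integer $e(A,C)-E_N(a,b,c)$ is at most $b^2/4$ and attains a maximum $\delta$. Suppose that $\delta>0$, and call the pairs attaining it extremal. Choose an extremal pair with $a+c$ minimal and, subject to this, with $|a-c|$ maximal. Replacing $B$ by $B^{-1}$ if necessary, assume that $a\geq c$. If $N$ is finite, passing to the complements of $A$ and $C$ adds $b(N-a-c)$ both to $e$ and to $E_N$ (replace $t$ by $b-t$). Therefore $a+c\leq N$.

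Since $L_t-bc=(b-t)(a-c-t)$ and $L_t-ac=(a-t)(b-c-t)$, the assumption $\delta>0$ forces $a<b+c$ and $b<a+c$. Thus $t=\lceil(a+b-c)/2\rceil$ is admissible and minimizes $L_t$. With $x=b-t$ and $y=a-t$ we have
\begin{equation}\label{xy}
e(A,C)=tc+xy+\delta,\qquad 0\leq x\leq t,\qquad y\geq0,\qquad c-1\leq x+y\leq c.
\end{equation}

Let $H$ be the finite group $\{g:gA=A,\ gC=C\}$. We claim that $C$ is a single $H$-orbit. Suppose not. The function $\deg u=|u^{-1}A\cap B^{-1}|$ is constant on orbits, all orbits have the same size, and $\sum_{u\in C}\deg u=e(A,C)$. So there are $u,w\in C$ in different orbits with $\deg u+\deg w\geq2e(A,C)/c$. Put $A'=uw^{-1}A$ and $C'=uw^{-1}C$, and let $p=|A\setminus A'|$ and $q=|C\setminus C'|$. Then $p+q>0$, because $uw^{-1}\notin H$. Moreover,
$$a-p=|u^{-1}A\cap w^{-1}A|\geq\deg u+\deg w-b>2t+\frac{2xy}{c}-b.$$
As $c\leq2\max\{x,y\}+1$, we have $2xy/c>\min\{x,y\}-1$. It follows that $p<x+y-2xy/c<\max\{x,y\}+1$. Hence $p\leq y$ or $p\leq x$.

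If $p\leq y$, we use the inequality
\begin{align*}
e(A\cap A',C\cap C')+e(A\cup A',C\cup C')&\geq2e(A,C)\\
&=L_t(a-p,c-q)+L_t(a+p,c+q)+2\delta.
\end{align*}
Here $t$ is admissible for both new pairs, since $t\leq a-p$ and $a+p+b-t\leq a+c\leq N$. So both pairs are extremal, and the first one contradicts the minimality of $a+c$.

If $p\leq x$, we use the identity
\begin{align*}
2e(A,C)={}&e(A\cup A',C\cap C')+e(A\cap A',C\cup C')\\
&+e(A\setminus A',C\setminus C')+e(A'\setminus A,C'\setminus C).
\end{align*}
Each of the last two terms is at most $pq$, so the first two add up to at least
$$2L_t(a,c)-2pq+2\delta=L_{t+p}(a+p,c-q)+L_{t-p}(a-p,c+q)+2\delta.$$
The numbers $t\pm p$ are admissible for the respective pairs, since $0\leq t-p$, $t+p\leq b$ and the difference $a-t$ is unchanged. Again both pairs are extremal. The minimality of $a+c$ gives $p=q>0$, and then the first pair contradicts the maximality of $|a-c|$. The claim is proved.

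After a left translation of the pair we may thus assume that $C=H$. Then $A$ is a union of right cosets of $H$ and $e(A,C)=c\,|A\cap B^{-1}|$. Note that $x\geq1$, as otherwise \eqref{xy} would give $e(A,C)>bc$. If $c<r$, each right coset of $H$ contains at most one element of $B^{-1}$. Then $e(A,C)\leq a=t+y\leq tc+xy$, which is false. So $c\geq r\geq b$, and $a<b+c$ shows that $A$ is a single coset. The subgroup $H$ is proper because $a+c\leq N$. Finally,
$$c\,|A\cap B^{-1}|>L_t(c,c)\geq bc-b^2/4\geq 3bc/4.$$
This completes the proof.

\pf{Theorem~\ref{pollard}}
Put $P_t(A,B)=\sum_g(1_A*1_B(g)-t)_+$. We shall prove that for all integers $t\geq0$
\begin{equation}\label{P}
P_t(A,B)\leq(a-t)_+(b-t)_+\qquad\text{whenever } a+b-t\leq r.
\end{equation}
The sum in the theorem is $ab-P_t(A,B)$, so this is the theorem for $a+b-t\leq r$. Otherwise one passes to subsets of sizes $a',b'\geq t$ with $a'+b'-t=r$ if $t\leq r$, and uses the trivial lower bound $t^2$ if $t>r$.

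Inequality \eqref{P} is trivial for $t\geq\min\{a,b\}$ and for $b\leq1$. So let $2\leq b\leq r$. For a given $B$, its validity for all $A$ and $t$ is equivalent to
\begin{equation}\label{E}
e_B(A,C)\leq E_r(a,b,c)\qquad\text{whenever } a,c\leq r.
\end{equation}
Indeed, $e(A,C)\leq tc+P_t(A,B)$, with equality for $C=\{1_A*1_B>t\}$. If the latter set has more than $r$ elements, then $P_t\leq ab-tr\leq(a-t)(b-t)$ anyway.

We use induction on $b$. Replacing $(A,B)$ by $(Ag,g^{-1}B)$ does not change $P_t$, so we may assume that $1\in B$. Splitting $A$ along the left cosets of the subgroup generated by $B$, and using $\sum_i(a_i-t)_+\leq(\sum_ia_i-t)_+$, we may also assume that $B$ generates $G$. As $N=|G|\geq r$, the first alternative of Lemma~\ref{structure} implies \eqref{E}. In the second alternative, after translating $B$ again, there is a subgroup $H$ such that the sets $B_0=B\cap H$ and $B_1=B\setminus H$ have sizes $b_0$ and $b_1$ with $0<b_1<b/4$.

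We first prove \eqref{P} for $b/2\leq t<\min\{a,b\}$. Let $A_i$, of size $a_i$, be the part of $A$ in the left coset $g_iH$, and put $s_i=\min\{b_1,a-a_i\}$. On $g_iH$ we have
$$1_A*1_B=1_{A_i}*1_{B_0}+1_{A\setminus A_i}*1_{B_1}\leq1_{A_i}*1_{B_0}+s_i.$$
Since $a_i+b_0-(t-s_i)\leq r$, the induction hypothesis gives
$$P_t(A,B)\leq\sum_iP_{t-s_i}(A_i,B_0)\leq(b-t)\sum_i(a_i+s_i-t)_+.$$
If the last sum has at most one positive term, it is at most $a-t$ because $s_i\leq a-a_i$. If it has at least two, it is at most $a-2(t-b_1)\leq a-t$. So \eqref{P} holds for $t\geq b/2$, and by the same argument it does so for $B^{-1}$.

If $a\geq c$, the minimum defining $E_r(a,b,c)$ is attained at some $t\geq b/2$ or at $t=\min\{a,b\}$, and \eqref{E} follows. If $a<c$, we apply this to $e_{B^{-1}}(C,A)$. This proves \eqref{E}, and hence \eqref{P} for all $t$.

\medskip
We next pass from sets to functions.

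\begin{lemma}\label{rearr}
Let $f,\mu,h$ be non-negative summable functions on $G$, where the support of $\mu$ is $r$-separated. Suppose that $f\prec\varphi$, $\mu\prec\nu$ and $h\prec\chi$, where $\varphi,\nu,\chi$ are summable non-negative combinations of indicators of arcs in $\Z_r$. Suppose also that the midpoints $x,y,z$ of any arcs used in $\varphi,\nu,\chi$ respectively satisfy $|x+y-z|\leq\frac12$. Then $\langle f*\mu,h\rangle\leq\langle\varphi*\nu,\chi\rangle$.
\end{lemma}

\pf{Lemma~\ref{rearr}}
Write $\varphi=\sum_Ic_I1_I$. For any summable $w\geq0$,
$$\langle f,w\rangle=\int_0^\infty\sum_{g:\,w(g)>s}f(g)\,ds\leq\sum_Ic_I\int_0^\infty\min\{|I|,\#\{w>s\}\}\,ds=\sum_Ic_I\rho_{|I|}(w).$$
So $\langle f*\mu,h\rangle$ does not decrease if $f$ is replaced by $\sum_Ic_I1_{A_I}$, for suitable subsets $A_I$ of the support of $f$ with $|A_I|\leq|I|$. Do the same with $\mu$ and $h$. The result now follows term by term from \eqref{E}, the monotonicity of $E_r$, and \eqref{count}.

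\pf{Theorem~\ref{main}}
Let $f\prec\varphi$ and $\mu\prec\nu$, where $\varphi,\nu$ are symmetric unimodal and $\mu$ has an $r$-separated support. Let $|C|\leq k\leq r$, and let $K$ be an arc of size $k$ with midpoint within $\frac12$ of the centre of $\varphi*\nu$. Lemma~\ref{rearr} with $h=1_C$ and $\chi=1_K$ shows that $\rho_k(f*\mu)\leq\rho_k(\varphi*\nu)$. For $k>r$ this follows by comparing the total masses. Thus $f*\mu\prec\varphi*\nu$. The function $\varphi*\nu$ is symmetric unimodal by \eqref{arcs}, so induction on $n$ finishes the proof. Note that we did not need the total masses to be $1$.

\pf{Corollaries~\ref{uniform} and~\ref{twopoint}}
The condition $\rho_1(X_i)\leq1/d_i$ implies $X_i\prec U_i$, which gives Corollary~\ref{uniform}. In Corollary~\ref{twopoint} the sets $\{g_i^{-1},g_i\}$ are $r$-separated, so we can take $d_i=2$. If $|g|\geq m$, $|g^2|=r$ and all $g_i$ equal $g$, then $S_n$ is distributed as $g^{-n}(g^2)^{\tau_1+\cdots+\tau_n}$, and we have equality.

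\medskip
From now on we assume \eqref{setting}. The distribution $\nu_\alpha$ is usually not symmetric, and the next lemma allows us to get around this.

\begin{lemma}\label{symm}
Let $\mu$ be a distribution on $G$ with $\rho_1(\mu)\leq\alpha$, where $1/r\leq\alpha\leq1$. Then $\nu_\alpha*\check\nu_\alpha$ is symmetric unimodal on $\Z_r$ with centre $0$, and $\mu*\check\mu\prec\nu_\alpha*\check\nu_\alpha$.
\end{lemma}

\pf{Lemma~\ref{symm}}
We have $\mu\prec\nu_\alpha$, and $\nu_\alpha$ is a combination of at most two arcs, with midpoints differing by $\frac12$. By \eqref{arcs}, $\nu_\alpha*\check\nu_\alpha$ is a combination of arcs with midpoint $0$ and of functions $1_K+1_{-K}$, where $K$ has midpoint $\frac12$. Replacing $K$ and $-K$ by their union and intersection proves the first claim.

The inequality $\rho_k(\mu*\check\mu)\leq\rho_k(\nu_\alpha*\check\nu_\alpha)$ is trivial for $k\geq r$. For odd $k<r$ it follows from Lemma~\ref{rearr}, with $\chi$ the indicator of the arc of size $k$ and midpoint $0$. Let $k<r$ be even, so that $r\geq3$ and $G$ has no element of order $2$. The function $\mu*\check\mu$ is invariant under inversion, and is largest at the identity by the Cauchy-Schwarz inequality. Its other values thus come in equal pairs, and so it satisfies $2\rho_k=\rho_{k-1}+\rho_{k+1}$. Every function satisfies $2\rho_k\geq\rho_{k-1}+\rho_{k+1}$, so the even case follows from the odd one.

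\pf{Theorem~\ref{even}}
Let $\mu_i$ be the distribution of $X_i$. Translating $X_n$, it suffices to bound $\PP(S_n=1)$. The non-commutative H\"older inequality \cite{FK} states that $|\operatorname{tr}(T_1\cdots T_n)|\leq\prod_i\bigl(\operatorname{tr}((T_iT_i^*)^{n/2})\bigr)^{1/n}$ in a von Neumann algebra with a faithful normal finite trace. In the von Neumann algebra of $G$, where $\operatorname{tr}f=f(1)$, it reads
$$\PP(S_n=1)\leq\prod_{i=1}^n\Bigl((\mu_i*\check\mu_i)^{*(n/2)}(1)\Bigr)^{1/n}.$$
By Lemma~\ref{symm} and Theorem~\ref{main}, each expression in the large brackets is at most $(\nu_{\alpha_1}*\check\nu_{\alpha_1})^{*(n/2)}(0)$, as required.

\medskip
For Theorem~\ref{asym} we need a crude bound and an estimate of the effect of a single step. Put $d_i=\lfloor1/\alpha_i\rfloor$ and $V=\sum_iv(\alpha_i)$.

\begin{lemma}\label{crude}
We have $\rho_1(S_n)\leq1/r+4/\sqrt V$.
\end{lemma}

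\pf{Lemma~\ref{crude}}
Assume that $V\geq16$ and let $\beta_i=\rho_1(X_i)$. If $\beta_i\leq\frac12$, compare $X_i$ with the uniform distribution on $\max\{2,d_i\}$ consecutive integers, whose variance is at least $d_i^2/16\geq v(\alpha_i)/4$. If $\beta_i>\frac12$, then $X_i$ is a mixture of a point mass and of a distribution with atoms at most $\frac12$, the latter having weight $2(1-\beta_i)\geq2v(\alpha_i)$. Condition on the components chosen. Corollary~\ref{uniform} then compares $S_n$ with a sum of uniform variables. Its variance $W$ is random, with $\E W\geq V/4$ and $\Var W\leq\E W/4$. By Chebyshev's inequality $\PP(W<V/8)\leq4/V$.

On $\Z$ this sum is log-concave, and a log-concave integer variable of variance $W$ has atoms at most $W^{-1/2}$ \cite{BMM}. By unimodality the masses of any two residue classes modulo $r$ differ by at most the largest atom. Hence $\rho_1(S_n)\leq1/r+\sqrt{8/V}+4/V\leq1/r+4/\sqrt V$.

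\begin{lemma}\label{step}
Let $\mu$ and $\alpha$ be as in Lemma~\ref{symm}, let $d=\lfloor1/\alpha\rfloor$, and let $f$ be a distribution on $G$. Suppose that $s,\eta>0$ satisfy $\#\{f\geq s+\eta\}\geq d$ and $\#\{f>s\}\leq r-d$. Then, with $m=\#\{s<f<s+\eta\}$,
$$\int_s^{s+\eta}\sum_g\bigl((f(g)-y)_+-(f*\mu(g)-y)_+\bigr)\,dy\geq\frac{2\eta^2v(\alpha)}{m+2d}.$$
\end{lemma}

\pf{Lemma~\ref{step}}
Let $\Phi(z)=\int_s^{s+\eta}(z-y)_+\,dy$. Since $\Phi'$ is non-decreasing and $1$-Lipschitz,
$$\Phi(z)-\Phi(z_0)-\Phi'(z_0)(z-z_0)\geq\tfrac12(\Phi'(z)-\Phi'(z_0))^2.$$
Let $X$ have distribution $\mu$ and put $u=\Phi'(f)=\min\{(f-s)_+,\eta\}$. Take $z=f(gX^{-1})$ and $z_0=\E z=f*\mu(g)$. Taking expectations and summing over $g$, we see that the integral in the lemma is at least
$$\tfrac12\sum_g\Var u(gX^{-1})=\tfrac12\bigl(\langle u,u\rangle-\langle u*\mu*\check\mu,u\rangle\bigr).$$
Define $\bar u$ on $\Z_r$ by placing the values of $u$ in decreasing order at $0,1,-1,2,-2,\ldots$. Its level sets are arcs with midpoint $0$ or $\frac12$. By Lemmas~\ref{rearr} and~\ref{symm} the last expression is at least
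$$\tfrac14\,\E\sum_j(\bar u(j+D)-\bar u(j))^2,$$
where the integer $D$ has distribution $\nu_\alpha*\check\nu_\alpha$. Thus $|D|\leq d$ and $\E D^2=2v(\alpha)$.

For $0\leq y<\eta$, both the arc $\{\bar u>y\}$ and its complement have at least $d$ points. Therefore $\sum_j|\bar u(j+D)-\bar u(j)|=2\eta|D|$. The function $\bar u$ passes between $0$ and $\eta$ on two stretches with $m$ intermediate points in total, so at most $m+2|D|$ of these differences are non-zero. By the Cauchy-Schwarz inequality the sum of their squares is at least $4\eta^2D^2/(m+2d)$, and the lemma follows.

\medskip
In the next two lemmas we consider a sequence of instances of \eqref{setting}, in which $G$, $r$, $n$ and the variables may all vary, together with numbers $\sigma\to\infty$ such that $V\leq\sigma^2$ and $r/\sigma\to\lambda\in(0,\infty]$. Let $\T=\R/\lambda\Z$, or $\T=\R$ if $\lambda=\infty$, and let $\|x\|$ be the distance from $x$ to $0$ in $\T$. We say that $S_n$ is \emph{dominated} by a real random variable $Z$ if
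$$\limsup\rho_{\lfloor\kappa\sigma\rfloor}(S_n)\leq\PP(\|Z\|\leq\kappa/2)\qquad\text{for every }\kappa>0.$$
By $\zeta$ we denote a standard normal variable.

\begin{lemma}\label{heat}
If $\max_id_i=o(\sigma)$ and $V/\sigma^2\to w$, then $S_n$ is dominated by $\sqrt w\,\zeta$.
\end{lemma}

\pf{Lemma~\ref{heat}}
We may assume that $w>0$. Let $\gamma_t$ be the density of $\sqrt t\,\zeta$ on $\T$. It is even, it satisfies $\partial_t\gamma_t=\gamma_t''/2$, and $\gamma_t'<0$ on $(0,\lambda/2)$ (for finite $\lambda$, by Jacobi's triple product formula). Put $\Gamma(t,s)=\int_\T(\gamma_t-s)_+$. On the open region where $s=\gamma_t(x)$ for some $0<x<\lambda/2$, the function $\Gamma$ is smooth, $\partial_s\Gamma=-2x$, and
\begin{equation}\label{pde}
\partial_t\Gamma=\gamma_t'(x)=-2/\partial_s^2\Gamma.
\end{equation}
For all other $s\geq0$ we have $\partial_t\Gamma=0$.

Let $f_i$ be the distribution of $X_1\cdots X_i$ and let $V_i=\sum_{j\leq i}v(\alpha_j)$. Fix $0<\eps<w$ and let $i_0$ be the first index with $V_{i_0}\geq\eps\sigma^2$. By Lemma~\ref{crude} there is a constant $K$ such that $f_i\leq K/\sigma$ for $i\geq i_0$. Choose $\theta\in(0,\eps)$ with $\Gamma(\theta,K)\geq1-\eps$, and put $t_i=\theta+(V_i-V_{i_0})/\sigma^2$. The set
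$$\Omega=\{(t,s):\theta\leq t\leq w+1,\ \partial_t\Gamma(t,s)\leq-\eps\}$$
is a compact subset of the above region. So $s\geq s_0$ on $\Omega$ for some $s_0\in(0,1)$. Put $\eta=\eps s_0/4$, take a smooth probability density $\omega$ supported in $(0,\eta)$, and define
$$F_i(s)=\sum_g\Bigl(f_i(g)-\frac s\sigma\Bigr)_+,\qquad J_i(s)=\int\omega(y)\,\frac1\eta\int_{s+y}^{s+y+\eta}F_i(z)\,dz\,dy.$$
These functions take values in $[0,1]$ and are non-increasing in $s$ and, by Jensen's inequality, in $i$. Also $F_i(s+2\eta)\leq J_i(s)\leq F_i(s)$, and $|J_i'''|$ is bounded by a constant depending only on $\omega$. Note that
$$J_i''(s)=\frac1{\eta\sigma}\int\omega(y)\,\#\{s+y<\sigma f_i<s+y+\eta\}\,dy.$$
Apply Lemma~\ref{step} at level $(s+y)/\sigma$ with width $\eta/\sigma$, and average over $y$ using the convexity of $1/x$. With $\Delta=t_{i+1}-t_i$ and $d=d_{i+1}$ we get
\begin{equation}\label{diss}
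J_i(s)-J_{i+1}(s)\geq\frac{2\Delta}{J_i''(s)+2d/(\eta\sigma)},
\end{equation}
provided that
\begin{equation}\label{cond}
\#\{\sigma f_i\geq s+2\eta\}\geq d\qquad\text{and}\qquad\#\{\sigma f_i>s\}\leq r-d.
\end{equation}

Let $\Psi(t,s)=\Gamma(t,s)+\eps(1+t)$. We claim that, far enough along the sequence,
\begin{equation}\label{barrier}
J_i(s)\leq\Psi(t_i,s)\qquad\text{for all } s\geq0\text{ and } i_0\leq i\leq n.
\end{equation}
For $i=i_0$ the right hand side is at least $1$ if $s\leq K$, and the left hand side is $0$ otherwise. Suppose that \eqref{barrier} holds for $i$ but fails for $i+1$ at a point $s$. Then
\begin{equation}\label{chain}
\Psi(t_{i+1},s)<J_{i+1}(s)\leq J_i(s)\leq\Psi(t_i,s).
\end{equation}
By the mean value theorem the difference of the outer terms is $\Delta(-\partial_t\Gamma(t,s)-\eps)$ for some $t\in[t_i,t_{i+1}]$. Hence $\Delta>0$ and $(t,s)\in\Omega$. All error terms below are uniform in $i$ and $s$, and $\Delta=o(1)$.

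Let us check \eqref{cond}. By \eqref{chain} we have $F_i(s)>\Gamma(t_{i+1},s)+\eps$, and in particular $s<K$. As $F_i$ is $(1/s_0)$-Lipschitz on $[s_0,\infty)$, it follows that $F_i(s+2\eta)\geq\eps/2$. So the first set in \eqref{cond} has at least $\eps\sigma/(2K)\geq d$ elements. The second set has at most $\sigma(1-F_i(s))/s$ elements. For $\lambda=\infty$ this is at most $\sigma/s_0\leq r-d$. For finite $\lambda$ we have $\Gamma\geq1-\lambda s$, so it is at most $(\lambda-\eps/K)\sigma\leq r-d$.

The function $R=\Psi(t_i,\cdot)-J_i$ is non-negative, $R(s)=o(1)$ by \eqref{chain}, and $R'''$ is bounded on a neighbourhood of $s$ of fixed size. From
$$0\leq R(s+h)+R(s-h)=2R(s)+h^2R''(s)+O(h^3)$$
we deduce that $R''(s)\geq-o(1)$, and so $J_i''(s)\leq\partial_s^2\Gamma(t,s)+o(1)$. Now \eqref{diss} and \eqref{pde} give
$$J_i(s)-J_{i+1}(s)\geq\Delta\bigl(-\partial_t\Gamma(t,s)-o(1)\bigr)>\Psi(t_i,s)-\Psi(t_{i+1},s).$$
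This contradicts \eqref{chain} and proves \eqref{barrier}.

Finally, let $0<\kappa<\lambda$ (larger $\kappa$ are trivial) and $s=\gamma_w(\kappa/2)$. Then
$$\rho_{\lfloor\kappa\sigma\rfloor}(S_n)\leq F_n(s+2\eta)+\kappa(s+2\eta)\leq\Psi(t_n,s)+\kappa(s+2\eta),$$
and $t_n\to w-\eps+\theta$. Letting $\eps\to0$ we obtain the bound $\Gamma(w,s)+\kappa s$, which equals $\PP(\|\sqrt w\,\zeta\|\leq\kappa/2)$.

\begin{lemma}\label{limit}
Regard the $Y_i$ as integers and suppose that $\sum_i(Y_i-\E Y_i)/\sigma$ converges in distribution to $Z$. Then $S_n$ is dominated by $Z$. Unless $Z=0$, the image of $Z$ in $\T$ has a density which is a non-increasing function of $\|x\|$.
\end{lemma}

\pf{Lemma~\ref{limit}}
We may pass to subsequences freely. Rank the indices in decreasing order of $d_i$, and assume that for each $j$ the $j$-th largest of the numbers $d_i/\sigma$ (taken as $0$ if $j>n$) tends to a limit $\ell_j\leq\lambda$. As $v(\alpha_i)=d_i^2/12+O(d_i)$, we have $\sum_j\ell_j^2\leq12$. Let $M'\to\infty$ slowly enough. Then the contribution of the first $M'$ ranks to the normalized sum converges to $\sum_j\ell_j\xi_j$, where the $\xi_j$ are independent and uniform on $[-\frac12,\frac12]$. The other indices have $d_i=o(\sigma)$, and we may assume that their total variance is $(w+o(1))\sigma^2$. By the central limit theorem $Z$ is the limit in distribution, as $M\to\infty$, of the independent sums
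$$Z_M=\sqrt w\,\zeta+\sum_{j\leq M}\ell_j\xi_j.$$
Densities on $\T$ that are non-increasing in $\|x\|$ are preserved by convolution (as in \eqref{arcs}) and by $L^1$ limits. This gives the second claim.

Fix $M$ and raise $\alpha_i$ to $1$ for the indices with ranks in $(M,M']$, which preserves \eqref{setting}. The factors of rank at most $M$ cut the product into $M+1$ blocks, possibly empty. Along a subsequence Lemma~\ref{heat} applies to each block, with limiting variances $w_0,\ldots,w_M$ of sum $w$.

Let $f$ be the distribution of the $j$-th block. Let $\varphi$ be the reduction modulo $r$ of a symmetric binomial distribution with centre $0$ and variance $(w_j+o(1))\sigma^2$; if $w_j=0$, take $\varphi=1_{\{0\}}$. Then $\rho_k(f)\leq\rho_k(\varphi)+o(1)$ uniformly in $k$. For $w_j=0$ this is trivial. For $w_j>0$ it follows from Lemma~\ref{heat} and the central limit theorem, since both sides are monotone in $k$ and the limiting bound increases continuously from $0$ to $1$. Thus $f\prec\varphi+o(1)1_{\{0\}}$, and the latter function is symmetric unimodal.

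Each of the $M$ remaining factors satisfies $X_i\prec U_i$, with $U_i$ as in Corollary~\ref{uniform}. Apply Theorem~\ref{main} to these $2M+1$ functions. We get $\rho_k(S_n)\leq\rho_k(W)+o(1)$, where $W$ is the sum in $\Z_r$ of the binomial and uniform variables. Here $\rho_k(W)$ is the mass of a central arc, and the corresponding integer sum, centred and divided by $\sigma$, converges to $Z_M$. So $S_n$ is dominated by $Z_M$. Since $\{x:\|x\|\leq\kappa/2\}$ is closed, the lemma follows on letting $M\to\infty$.

\pf{Theorem~\ref{asym}}
Write $T_n=Y_1+\cdots+Y_n\in\Z_r$. If the theorem fails, there is a sequence of instances with $V\to\infty$ and $\rho_k(S_n)>(1+\eps)\rho_k(T_n)$. Put $\sigma=\sqrt V$. Passing to a subsequence, assume that $r/\sigma\to\lambda$ and $k/\sigma\to\kappa$ in $[0,\infty]$, and that the limit $Z$ of Lemma~\ref{limit} exists. By Lemma~\ref{crude}, applied to the $Y_i$ in $\Z$, we have $Z\neq0$.

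If $\lambda=0$, then Lemma~\ref{crude} gives $\rho_k(S_n)\leq(1+o(1))\min\{1,k/r\}$, whereas $\rho_k(T_n)\geq\min\{1,k/r\}$. So $\lambda>0$. Let $\psi$ be the density of $Z$ on $\T$. If $\kappa>0$, then by Lemma~\ref{limit} and convergence in distribution
$$\limsup\rho_k(S_n)\leq\PP(\|Z\|\leq\kappa/2)\leq\liminf\rho_k(T_n).$$
The middle term is positive, so this is again a contradiction. Thus $\kappa=0$. As $\rho_j(T_n)/j$ is non-increasing in $j$, the last inequality, used for arbitrarily small positive $\kappa$, gives $\liminf\sigma\rho_k(T_n)/k\geq\psi(0+)$. Since $\rho_k(S_n)\leq k\rho_1(S_n)$, it remains to show that along a subsequence
\begin{equation}\label{point}
\limsup\sigma\rho_1(S_n)\leq\psi(0+).
\end{equation}

Suppose first that $\max_iv(\alpha_i)/V\to1$. Then $Z$ is uniform on an interval of length $\sqrt{12}$, and $\rho_1(S_n)\leq\min_i\alpha_i=(1+o(1))/(\sqrt{12}\,\sigma)$. This gives \eqref{point}.

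Otherwise, along a subsequence, we can cut $S_n$ into two consecutive products, each accounting for at least a fixed positive proportion of $V$. We may assume that Lemma~\ref{limit} applies to both, with limiting densities $\psi_1,\psi_2$ on $\T$. Then $\psi=\psi_1*\psi_2$. For $x>0$ and $j=1,2$, let $u_j(x)$ be $\sigma$ times the $\lceil\sigma x\rceil$-th largest atom of the $j$-th product. Clearly $\sigma\rho_1(S_n)\leq\int_0^\infty u_1u_2$. By Lemma~\ref{crude} the non-increasing functions $u_j$ are at most $\min\{K,1/x\}$ for a constant $K$. By Helly's theorem we may assume that they converge pointwise to functions $\tilde u_j$, and by dominated convergence $\int u_1u_2\to\int\tilde u_1\tilde u_2$.

Lemma~\ref{limit} shows that $\int_0^y\tilde u_j\leq\int_0^y\psi_j^*$ for all $y$, where $\psi_j^*(x)=\psi_j(x/2)$ for $x<\lambda$ and $\psi_j^*(x)=0$ otherwise. Hence $\int\tilde u_jh\leq\int\psi_j^*h$ for every non-increasing $h\geq0$. Using this twice, and then Fatou's lemma, we obtain
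$$\int_0^\infty\tilde u_1\tilde u_2\leq\int_0^\infty\psi_1^*\psi_2^*=\int_\T\psi_1\psi_2\leq\psi(0+).$$
This establishes \eqref{point} and completes the proof.

\begin{thebibliography}{99}

\bibitem{BMM} S. G. Bobkov, A. Marsiglietti and J. Melbourne. Concentration functions and entropy bounds for discrete log-concave distributions. \emph{Combin. Probab. Comput.} 31 (2022), 54--72.

\bibitem{DeVos} M. DeVos. On a generalization of the Cauchy-Davenport theorem. \emph{Integers} 16 (2016), A7.

\bibitem{DI} W. Dicks and S. V. Ivanov. On the intersection of free subgroups in free products of groups. \emph{Math. Proc. Cambridge Philos. Soc.} 144 (2008), 511--534.

\bibitem{Erdos} P. Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{FK} T. Fack and H. Kosaki. Generalized $s$-numbers of $\tau$-measurable operators. \emph{Pacific J. Math.} 123 (1986), 269--300.

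\bibitem{GW} D. J. Grynkiewicz and R. Wang. Pollard's theorem in general abelian groups. arXiv:2601.17922.

\bibitem{Ham} Y. O. Hamidoune. An isoperimetric method in additive theory. \emph{J. Algebra} 179 (1996), 622--630.

\bibitem{HS} Y. O. Hamidoune and O. Serra. A note on Pollard's theorem. arXiv:0804.2593.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{JK} T. Ju\v skevi\v cius and V. Kurauskas. On Littlewood-Offord theory for arbitrary distributions. arXiv:1912.08770.

\bibitem{JS} T. Ju\v skevi\v cius and G. \v Semetulskis. Optimal Littlewood-Offord inequalities in groups. \emph{Combinatorica} 39 (2019), 911--921. arXiv:1707.01085.

\bibitem{Kemperman} J. H. B. Kemperman. On complexes in a semigroup. \emph{Indag. Math.} 18 (1956), 247--254.

\bibitem{Kleitman} D. J. Kleitman. On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors. \emph{Adv. Math.} 5 (1970), 155--157.

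\bibitem{Kur} V. Kurauskas. An asymptotically optimal bound for the concentration function of a sum of independent integer random variables. arXiv:2603.11043.

\bibitem{Lev} V. F. Lev. Linear equations over $\mathbb{F}_p$ and moments of exponential sums. \emph{Duke Math. J.} 107 (2001), 239--263.

\bibitem{LO} J. E. Littlewood and A. C. Offord. On the number of real roots of a random algebraic equation. III. \emph{Mat. Sbornik} 12 (1943), 277--286.

\bibitem{MWW} M. Madiman, L. Wang and J. O. Woo. Entropy inequalities for sums in prime cyclic groups. arXiv:1710.00812.

\bibitem{Talenti} G. Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.

\bibitem{Tao} T. Tao. An inverse theorem for an inequality of Kneser. arXiv:1711.04337.

\bibitem{TV} P. H. Tiep and V. H. Vu. Non-abelian Littlewood-Offord inequalities. \emph{Adv. Math.} 302 (2016), 1233--1250.

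\end{thebibliography}

\end{document}
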